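\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inhib}{inhib}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1:}}

\title{A Short Analysis of Parallel Randomized Greedy MIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fischer and Noever [SODA'18] that the \emph{parallel randomized greedy MIS} algorithm finishes in $O(\log n)$ rounds with high probability on every $n$-vertex graph.

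Their proof, like its recent extension by Mitrovi\'c and Sheu, takes a union bound over the positions of a long path in the random order. It rests on a delicate estimate that beats this union bound by a small constant factor.

We instead expose the order from left to right and follow a single potential function, a weighted count of paths. The analysis is one expectation calculation and one use of the AM--GM inequality, followed by Markov's inequality.
\end{abstract}

\section{Introduction and Related Work}

Finding a Maximal Independent Set (MIS) is a basic way to break symmetry in parallel and distributed computing. The algorithms of Luby \cite{Luby} and of Alon, Babai, and Itai \cite{ABI} do so in $O(\log n)$ rounds, using fresh randomness in every round.

The \emph{parallel randomized greedy MIS} algorithm uses randomness only once, to draw a uniformly random order of the vertices. A round selects every remaining vertex that precedes all of its remaining neighbors, and deletes the selected vertices and their neighbors. Rounds are repeated until no vertex is left. Since all rounds share one order, they are not independent, and this makes their number hard to bound.

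Coppersmith, Raghavan, and Tompa \cite{CRT} and Calkin and Frieze \cite{CF} analyzed the algorithm on random graphs. For arbitrary graphs, Blelloch, Fineman, and Shun \cite{BFS} proved a bound of $O(\log^2 n)$ rounds w.h.p.,\footnote{\emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$ for any prescribed constant $c$. The constant in the $O$-notation may depend on $c$.} and Fischer and Noever \cite{FN} obtained the optimal bound $O(\log n)$. Mitrovi\'c and Sheu \cite{MS} recently extended the method of \cite{FN} to the depth of the recursive version of the algorithm, which also bounds the number of rounds. We know of no other proof of the $O(\log n)$ bound.

For the total \emph{work} of the recursive version, a simple analysis is available. Yoshida, Yamamoto, and Ito \cite{YYI} bounded the expected number of recursive calls by the number of edges, and Dalirrooyfard, Makarychev, and Mitrovi\'c \cite{DMM26}, building on \cite{DMM24}, reproved this with a potential function that counts paths.

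\subsection{Our Results}

We give a self-contained potential-function proof of the theorem of Fischer and Noever.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every graph on $n\ge 2$ vertices and every integer $r\ge 1$, the parallel randomized greedy MIS algorithm takes more than $r$ rounds with probability at most $n^K4^{-r}$. In particular, it takes $O(\log n)$ rounds w.h.p.
\end{theorem}

The whole proof is in Section~\ref{sec:upper}. The constant $K$ is large, and we have not tried to optimize it. For completeness, Section~\ref{sec:cor} recalls the consequences drawn in \cite{FN}, and Appendix~\ref{app:lower} recalls why the bound is tight.

\subsection{Overview of Our Method}

A slow execution contains a long \emph{dependency path} \cite{FN}. The reason such paths are rare goes back to \cite{BFS}: a vertex with many alive neighbors offers many ways to continue a path, but it is also likely to be killed by one of them.

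Used one vertex at a time, these two effects cancel. In \cite{FN}, the resulting bound for a fixed set of positions is just offset by the number of such sets. Fischer and Noever gain a factor $1-\eps$ by treating two vertices at a time, through a three-way case distinction and a second-moment estimate. To keep this small gain, they assign a carefully sized block of earlier positions to each vertex of the path, and they treat the two ends of the order separately. The same cancellation appears in \cite{DMM26}, where the potential is exactly a martingale on triangle-free graphs. It bounds the number of paths, but leaves no room to give long paths more weight.

We take dependency paths from \cite{FN}, and the idea of a path-counting potential from \cite{DMM24,DMM26}. Two further ideas create the missing room.

\begin{enumerate}[(i)]
\item The potential looks \emph{arbitrarily far ahead}. It counts a partly exposed path once for each possible continuation through alive vertices. A continuation is lost as soon as any alive vertex in its neighborhood is exposed, so the continuations with large neighborhoods pay for themselves.
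\item There are \emph{very few} continuations with small neighborhoods. Every second vertex of a dependency path is nonadjacent to everything after its successor. Hence half of the $k$ steps of a continuation choose from pairwise disjoint sets, which saves a factor of about $(k/2)^{k/2}$. Fischer and Noever use this nonadjacency for two steps. Over $k$ steps the saving beats every exponential in $k$, so all other estimates can be crude.
\end{enumerate}

\subsection{Notation}

Let $G=(V,E)$ be the graph and $\pi\colon\{1,\dots,n\}\to V$ the random order. The \emph{position} of $v$ is $\pos(v):=\pi^{-1}(v)$. A path $(x_0,\dots,x_m)$ has distinct vertices, and its \emph{length} is $m$. We use the convention $0^0=1$.

\section{Proof of Theorem~\ref{thm:main}: Upper Bound}\label{sec:upper}

\subsection{Framework}

The \emph{sequential} greedy algorithm starts with $I=\emptyset$ and all vertices \emph{alive}. Step $t$ \emph{exposes} the vertex $\pi(t)$. If $\pi(t)$ is alive, it joins $I$ and \emph{kills} itself and its alive neighbors. Otherwise nothing happens. \emph{Time $t$} is the moment just before step $t$. Note that alive vertices are unexposed. From now on $I$ denotes the final set. For $u\notin I$, the \emph{inhibitor} $\inhib(u)$ is the vertex that kills $u$. It is a neighbor of $u$ that lies in $I$ and precedes $u$.

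\begin{definition}[\cite{FN}]
A \emph{dependency path} is a path $(x_0,\dots,x_m)$ with increasing positions such that $x_i\in I$ for all even $i$, and $x_{i-1}=\inhib(x_i)$ for all odd $i$.
\end{definition}

\paragraph{Connection to Parallel Algorithm}
The following reduction is also from \cite{FN}. We include a proof.

\begin{lemma}\label{lem:rounds}
If the parallel algorithm takes more than $r$ rounds, there is a dependency path of length $2r$.
\end{lemma}

\begin{proof}
The parallel algorithm selects an independent set, and every unselected vertex has an earlier selected neighbor. By induction on the position, the selected set is $I$.

Let $\rho(v)$ be the round in which $v$ is deleted. Suppose $v\in I$ and $\rho(v)\ge2$. As $v$ was not selected in round $\rho(v)-1$, it has an earlier neighbor $u$ with $\rho(u)\ge\rho(v)-1$. Then $u\notin I$, and $v':=\inhib(u)$ satisfies $\rho(v')\ge\rho(u)\ge\rho(v)-1$, because $u$ is gone once $v'$ has been selected. Start at a vertex selected in round $r+1$ and make the move $v\to u\to v'$ a total of $r$ times. Read backwards, the visited vertices form a dependency path.
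\end{proof}

\paragraph{Semi-Induced Paths}
On a dependency path, each $x_i$ with $i\ge1$ is killed by $x_{i-1}$ or by itself. Therefore
\begin{equation}\label{eq:alive}
x_i \text{ is alive at time } \pos(x_{i-1})\qquad\text{for } 1\le i\le m.
\end{equation}
Call a path $(x_0,\dots,x_m)$ \emph{semi-induced} if, for every even $i$, the vertex $x_i$ has no neighbor among $x_{i+2},\dots,x_m$. This property depends only on $G$, and it passes to prefixes. Every dependency path is semi-induced: for even $i$, no neighbor of $x_i\in I$ is alive after step $\pos(x_i)$, whereas $x_{i+2},\dots,x_m$ are still alive then by \eqref{eq:alive}.

\subsection{Proof Outline}

By Lemma~\ref{lem:rounds}, it suffices to prove the following.

\begin{theorem}\label{thm:length}
There is an absolute constant $K$ such that, for all $n\ge2$ and $m\ge1$, a dependency path of length $m$ exists with probability at most $n^K2^{-m}$.
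\end{theorem}

Let $P=(x_0,\dots,x_m)$ be a semi-induced path. Its \emph{progress} at time $t$ is the least $j$ such that $x_j$ is unexposed, or $m+1$ if there is none. Its \emph{tail} at time $t$ is then $(x_{j+1},\dots,x_m)$. We call $P$ \emph{active} at time $t$ if, for every $s\le t$, its tail at time $s$ is nonempty and consists of vertices alive at time $s$. Thus an inactive path stays inactive. An active path has the form
\[
\underbrace{x_0,\ \dots,\ x_{j-1}}_{\text{exposed}},\ \
\underbrace{x_j}_{\text{unexposed}},\ \
\underbrace{x_{j+1},\ \dots,\ x_{j+1+k}}_{\text{tail, all alive}}
\]
for some $k\ge0$, the length of its tail. We give it the weight
\[
w_t(P):=2^j\,\frac{(t/n)^k}{k!},
\]
and set $w_t(P):=0$ if $P$ is inactive. The potential is $\Phi_t:=\sum_P w_t(P)$, where the sum is over all semi-induced paths of $G$. It is determined by $\pi(1),\dots,\pi(t-1)$.

A long dependency path forces the potential to become exponentially large. The next lemma, proved in Section~\ref{sec:step}, shows that in expectation it grows only polynomially.

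\begin{lemma}\label{lem:step}
There is an absolute constant $C$ such that, for $1\le t<n$,
\[
\E\bigl[\Phi_{t+1}\mid \pi(1),\dots,\pi(t-1)\bigr]\le(1+C\eps_t)\,\Phi_t,
\qquad\text{where }\ \eps_t:=\frac{n}{t(n-t+1)}.
\]
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:length} and~\ref{thm:main}}

\begin{proof}
At time $1$ every path has progress $0$, and at most $n^{k+2}$ paths have a tail of length $k$. So $\Phi_1\le\sum_{k\ge0}n^{k+2}n^{-k}/k!=en^2$. Since $\eps_t\le\frac1t+\frac1{n-t+1}$, we have $\sum_t\eps_t\le2\ln(en)$, and Lemma~\ref{lem:step} gives
\[
\E[\Phi_t]\le en^2(en)^{2C}\qquad\text{for all }t\le n.
\]

Suppose that $P=(x_0,\dots,x_m)$ is a dependency path, and let $t=\pos(x_{m-1})$. At any time $s\le t$, the progress $j$ of $P$ satisfies $j\le m-1$ and $s\le\pos(x_j)$. Hence the tail is nonempty, and it is alive by \eqref{eq:alive}. So $P$ is active at time $t$. At that time $j=m-1$ and $k=0$, which gives $\Phi_t\ge2^{m-1}$.

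By Markov's inequality, the probability that $\Phi_t\ge 2^{m-1}$ for some $t\le n$ is at most
\[
n\cdot en^2(en)^{2C}\cdot2^{1-m}\le n^K2^{-m}
\]
for a suitable absolute constant $K$. This proves Theorem~\ref{thm:length}. Taking $m=2r$ and applying Lemma~\ref{lem:rounds} proves Theorem~\ref{thm:main}. The failure probability is at most $n^{-c}$ once $r\ge\frac{K+c}{2}\log_2n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}: Exposing One Vertex}\label{sec:step}

\begin{proof}
Condition on $\pi(1),\dots,\pi(t-1)$. The words alive, active, progress, and tail refer to time $t$ unless stated otherwise. Write $p:=t/n$ and $\eps:=\eps_t$. Each of the $n-t+1$ unexposed vertices equals $\pi(t)$ with probability $\frac1{n-t+1}=\eps p$. Also $\frac1t\le\eps\le1$, because $n-t+1\le n\le t(n-t+1)$.

\paragraph{One Path}
Let $P$ be active, with progress $j$, tail length $k$, and weight $w=2^jp^k/k!$. Let $D(P)$ be the set of alive vertices that lie on the tail or have a neighbor on it, and let $d=d(P):=|D(P)|\ge1$. Step $t$ has three possible outcomes.
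\begin{itemize}
\item $\pi(t)=x_j$. This has probability $\eps p$. The progress rises by one and the tail loses its first vertex, so $w_{t+1}(P)\le\frac{2k}{p}(1+\frac1t)^kw$. This includes the case $k=0$, where $P$ becomes inactive.
\item $\pi(t)\in D(P)\setminus\{x_j\}$. The tail is unchanged and one of its vertices is killed, so $w_{t+1}(P)=0$.
\item $\pi(t)\notin D(P)\cup\{x_j\}$. This has probability at most $1-\eps pd$, and $w_{t+1}(P)=(1+\frac1t)^kw$.
\end{itemize}
Therefore
\[
\E[w_{t+1}(P)]\le(1+\eps)^k\,(1+2\eps k-\eps pd)\,w\le e^{\eps(3k-pd)}\,w\le w+\eps\,e^{3k-pd}\,w .
\]
The last step uses $e^{\eps y}\le1-\eps+\eps e^y$, which holds for all real $y$ by convexity. Since $e^{pd}\ge(pd)^k/k!$, we have $e^{-pd}w\le2^jd^{-k}$, and so
\begin{equation}\label{eq:one}
\E[w_{t+1}(P)]\le w_t(P)+\eps\,2^j\,e^{3k}\,d(P)^{-k}.
\end{equation}

\paragraph{Paths with a Common Root}
The \emph{root} of $P$ is its prefix $Q=(x_0,\dots,x_{j+1})$. At all times up to $t$, the tail of $Q$ was a nonempty prefix of the tail of $P$. So $Q$ is itself active, with progress $j$ and weight $w_t(Q)=2^j$.

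Fix a root $Q$ and an integer $k\ge0$. Let $\mathcal P(Q,k)$ be the set of active paths with root $Q$ and tail length $k$, and let $a:=\lfloor k/2\rfloor$. We claim that
\begin{equation}\label{eq:count}
\sum_{P\in\mathcal P(Q,k)}d(P)^{-k}\le a^{-a}.
\end{equation}

We use the standard device of counting paths by generating one at random (see, e.g., \cite{Knuth}). Starting from $Q$, append $k$ vertices one at a time. Choose each uniformly among the alive vertices that keep the sequence a semi-induced path, and stop if there is none. A given $P\in\mathcal P(Q,k)$ is generated with probability $\prod_{i=j+1}^{j+k}|B_i|^{-1}$, where $B_i$ is the set of choices available after $(x_0,\dots,x_i)$.

Each $B_i$ consists of alive neighbors of the tail vertex $x_i$, so $B_i\subseteq D(P)$. If $i$ is even, then no later set $B_{i'}$ contains a neighbor of $x_i$, by the definition of semi-induced. So the sets $B_i$ with $i$ even are pairwise disjoint, and there are at least $a$ of them. Apply the AM--GM inequality to the sizes of $a$ of these sets, and bound the other $k-a$ sizes by $d(P)$. This gives
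\[
\prod_{i=j+1}^{j+k}|B_i|\le a^{-a}\,d(P)^{a}\cdot d(P)^{k-a}=a^{-a}\,d(P)^k .
\]
Thus $P$ is generated with probability at least $a^a\,d(P)^{-k}$. These probabilities sum to at most $1$, which proves \eqref{eq:count}.

\paragraph{Wrap-Up}
Sum \eqref{eq:one} over all active paths, grouped by root and tail length. By \eqref{eq:count},
\[
\E[\Phi_{t+1}]\le\Phi_t+C\eps\sum_{\text{roots }Q}w_t(Q)\le(1+C\eps)\,\Phi_t,
\qquad\text{where }\ C:=\sum_{k\ge0}\frac{e^{3k}}{\lfloor k/2\rfloor^{\lfloor k/2\rfloor}}<\infty .\qedhere
\]
\end{proof}

\section{Corollaries}\label{sec:cor}

The following applications were observed in \cite{FN}.

\begin{corollary}
On a graph with $n$ vertices and maximum degree $\Delta$, parallel randomized greedy yields a maximal matching and a $(\Delta+1)$-vertex-coloring in $O(\log n)$ rounds w.h.p.
\end{corollary}

\begin{proof}
A maximal matching is an MIS of the line graph. For coloring, use Luby's graph \cite{Luby} on $V\times\{1,\dots,\Delta+1\}$, in which two distinct pairs are adjacent if they have the same vertex, or the same color and adjacent vertices. An MIS of this graph gives each vertex exactly one color, and the coloring is proper. Both graphs have at most $n^2$ vertices, so by Theorem~\ref{thm:main} more than $r$ rounds are needed with probability at most $n^{2K}4^{-r}$.
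\end{proof}

In correlation clustering, the algorithm of Ailon, Charikar, and Newman \cite{ACN} computes the randomized greedy MIS of the graph of positive edges, and puts every other vertex in the cluster of its inhibitor. They prove that its expected cost is at most three times the optimum. By Theorem~\ref{thm:main}, this clustering is found in $O(\log n)$ rounds w.h.p.

\appendix
\section{Lower Bound}\label{app:lower}

A logarithmic lower bound was first proved by Calkin, Frieze, and Ku\v{c}era \cite{CFK}. The argument below follows \cite{FN}, where the construction is credited to Ghaffari.

\begin{lemma}
For every large $n$, some $n$-vertex graph requires $\Omega(\log n)$ rounds w.h.p.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\frac13\log_2n\rfloor$. A \emph{gadget} consists of cliques $U_0,\dots,U_{\ell-1}$ with $|U_i|=2^i$, together with all edges between consecutive cliques. It has fewer than $n^{1/3}$ vertices. Take $\lfloor n^{2/3}\rfloor$ disjoint gadgets and add isolated vertices to reach $n$.

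Call a gadget \emph{slow} if, for every $i$, the first vertex of $U_0\cup\dots\cup U_i$ lies in $U_i$. The $i$th condition has probability more than $1/2$, whatever the relative order of $U_0\cup\dots\cup U_{i-1}$. So a gadget is slow with probability at least $2^{-\ell}\ge n^{-1/3}$. The gadgets are independent, so one of them is slow with probability $1-\exp(-\Omega(n^{1/3}))$.

When $U_0,\dots,U_i$ remain of a slow gadget, the next round selects only the first vertex of $U_i$ in it, and deletes exactly $U_i$ and, if $i\ge1$, $U_{i-1}$. A slow gadget therefore takes at least $\ell/2$ rounds.
\end{proof}

\end{document}
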